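\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\mu}
\newcommand{\nm}[1]{\lVert #1\rVert_\mu}
\newcommand{\opnm}[1]{\lVert #1\rVert_{2\to2}}
\newcommand{\Cc}{C_c^\infty(\R^{2d})}
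\DeclareMathOperator{\Dom}{D}
\title{A short proof of the long-time derivative estimates\\
for underdamped Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_t=e^{t\A}$ be the underdamped Langevin (kinetic Fokker--Planck)
semigroup on $L^2(\mu)$, where the Gibbs measure $\mu$ may have infinite
mass. Sun recently proved, under a relative bound on the Hessian of the
potential, that the operator norms of $\A^mP_t$ and $\nabla_{x,v}\A^mP_t$
are $O(t^{-m})$ and $O(t^{-m-1/2})$ for large times, with dimension-free
constants. We give a short proof of this theorem, under the same assumption
and with constants which are no larger. It uses one energy inequality, which
we justify by inserting a cutoff function in the time weight of H\'erau's
functional. The decay follows by pairing the semigroup with its adjoint and
averaging over the intermediate time. No resolvent estimate, contour
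integral or elliptic regularization is needed.
\end{abstract}

\noindent\textbf{Keywords:} underdamped Langevin dynamics, decay of
derivatives, square function estimates, Bernstein's method, infinite Gibbs
measure

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 35Q84,
47D06; Secondary 35B40, 35H10.

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The equation and the question}

Fix a dimension $d\ge1$, a friction $\gamma>0$, a temperature $\sigma>0$ and
a real potential $L\in C^\infty(\R^d)$. The kinetic Fokker--Planck equation
on $\R^d_x\times\R^d_v$ is
\begin{equation}\label{eq:A}
 \partial_th_t=\A h_t,\qquad
 \A=-v\cdot\nabla_x+\nabla L\cdot\nabla_v
      +\gamma(\sigma\Delta_v-v\cdot\nabla_v).
\end{equation}
Formally, it governs the density of the underdamped Langevin process with
respect to the Gibbs measure
\[
 \dd\mu=e^{-(L(x)+|v|^2/2)/\sigma}\dd x\dd v .
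\]
This measure may be infinite, and $L$ may be unbounded from below.

How fast do the derivatives of $h_t$ decay if one knows only that
$h_0\in L^2(\mu)$? For the overdamped dynamics, Fornasier, Sun and Ward
\cite{FSW} showed that each time derivative gains a factor $t^{-1}$ and the
gradient a factor $t^{-1/2}$. Their argument rests on the symmetry of the
generator. The operator $\A$ is not symmetric, and it dissipates only
through $\nabla_v$. Nevertheless Sun \cite{Sun} obtained the same rates for
\eqref{eq:A}, by combining a resolvent estimate with hypoelliptic smoothing.
We show here that the most basic smoothing inequality already implies these
rates, and we give a direct proof of that inequality.

\subsection{Assumption and main result}

We write $\ip\cdot\cdot$ and $\nm\cdot$ for the inner product and the norm
of $L^2(\mu)$. All functions are real-valued. The results for complex data
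follow by adding the squared estimates for the real and imaginary parts,
since $\A$ has real coefficients. Our hypothesis is that of \cite{Sun}, and
it goes back to Villani \cite[Section~7]{Villani}.

\begin{assumption}[Relative bound on the Hessian]\label{ass:WH}
For some $C_L\ge1$,
\[
 \int_{\R^{2d}}\|\nabla^2L\|_{\rm op}^2\,g^2\dd\mu
 \le C_L\big(\nm g^2+\nm{\nabla_xg}^2\big),\qquad g\in\Cc .
\]
\end{assumption}

The closure of $\A$ on $\Cc$, again denoted by $\A$, generates a contraction
semigroup $P_t$ on $L^2(\mu)$; see Proposition~\ref{prop:gen}. The space
$H^1(\mu)$ consists of the $f\in L^2(\mu)$ with $\nabla_{x,v}f\in L^2(\mu)$.
The result to be proved is \cite[Theorem~1.2]{Sun}.

\begin{theorem}[Decay of generator powers and of their gradients]
\label{thm:main}
Suppose that Assumption~\ref{ass:WH} holds, and let $m\ge0$ be an integer.
For each $t>0$, the operator $P_t$ maps $L^2(\mu)$ into $\Dom(\A^m)$, and
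$\A^mP_t$ maps $L^2(\mu)$ into $H^1(\mu)$. For all $h_0\in L^2(\mu)$,
\begin{align}
 \nm{\A^mP_th_0}^2&\le C_m\,t^{-2m}\nm{h_0}^2,&&t\ge1,\label{eq:even}\\
 \nm{\nabla_{x,v}\A^mP_th_0}^2&\le D_m\,t^{-(2m+1)}\nm{h_0}^2,
      &&t\ge2.\label{eq:odd}
\end{align}
The constants, listed in Table~\ref{tab:constants}, are functions of
$m,\gamma,\sigma$ and $C_L$ alone, and $C_0=1$.
\end{theorem}

The idea of the proof is the following. H\'erau's energy method bounds the
full gradient after a short time $s$ by the norm lost during that time:
\[
 \nm{\nabla_{x,v}P_sh}^2\lesssim\nm h^2-\nm{P_sh}^2 .
\]
The losses telescope, so that
$\sum_{k\ge1}\nm{\nabla_{x,v}P_{ks}f}^2\lesssim\nm f^2$. The same holds for
the adjoint semigroup. Moreover, $\A$ is in divergence form with a constant
matrix, so that for each $k=1,\dots,n-1$
\[
 |\ip{\A P_{ns}f}g|=|\ip{\A P_{ks}f}{P^*_{(n-k)s}g}|
 \lesssim\nm{\nabla_{x,v}P_{ks}f}\,\nm{\nabla_{x,v}P^*_{(n-k)s}g}.
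\]
The left-hand side does not depend on $k$. Summing over $k$ and using the
Cauchy--Schwarz inequality, we get $(n-1)\opnm{\A P_{ns}}\lesssim1$. This
one estimate gives both the inclusion $P_tL^2(\mu)\subset\Dom(\A)$ and the
rate $1/t$, and the rest of the theorem follows from the semigroup property.

\subsection{Related literature}

\paragraph{The original proof.}
The only earlier proof of Theorem~\ref{thm:main} known to us is that of
\cite{Sun}. It bounds the resolvent near the imaginary axis, and obtains
decay for regular data from a contour integral, in the spirit of
\cite{BCT}. To reach all data it uses two energy inequalities and a bound
for $\nm{\A h}$ by second derivatives. The energy inequalities are justified
by an elliptic regularization, which requires its own generation theorem,
global $H^2$ and $H^3$ estimates, and the Trotter--Kato theorem.

Of these ingredients we keep only the first energy inequality,
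\cite[Lemma~3.9]{Sun}, which we prove differently. We also follow
\cite[Section~3.3]{Sun} in the last step, from $\A P_t$ to higher powers and
gradients. The longer route gives additional information which ours does
not: its resolvent bound is valid without Assumption~\ref{ass:WH}. The
optimality of the exponents and an extension to $C^2$ potentials are also
proved in \cite{Sun}, and are not revisited here.

\paragraph{Energy functionals and cutoffs.}
The functional with weights $t,t^2,t^3$ is due to H\'erau \cite{Herau}. It
was adapted to unbounded Hessians by Villani \cite[Appendix~A.21]{Villani}
and Zhang \cite{Zhang}, and the formal computation in
Section~\ref{sec:energy} is theirs. To make it rigorous we replace $t$ by
$t\chi^2$, where $\chi$ has compact support. Giving each derivative its own
power of a cutoff is the classical device of Bernstein's method; for that
method in the setting of degenerate Kolmogorov operators, see
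\cite{FarkasLorenzi}. The use of different scales in $x$ and $v$ for the
cutoff comes from Helffer and Nier
\cite[proof of Proposition~5.5]{HelfferNier}.

\paragraph{Square function estimates.}
It is a known principle that square function estimates for an operator $S$
and for $S^*$ yield, by duality, bounds of the type
$n\|S^n-S^{n-1}\|\le C$. See Le~Merdy \cite[Section~5]{LeMerdy} and Haak
\cite[Theorem~5.1]{Haak}. Our averaging argument is an elementary variant of
it. The observation made here is that H\'erau's inequality supplies square
function estimates for exactly the quantity which controls the bilinear form
of $\A$.

\subsection{Organization of the paper}

Section~\ref{sec:generator} introduces the bilinear form and the cutoffs.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The standard
properties of the semigroup are verified in Appendix~\ref{apx:gen}. Beyond
elementary semigroup theory, the only results used without proof are
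H\"ormander's theorem and the Lumer--Phillips theorem, and both are stated
below.

\paragraph{Notation.}
Vectors and matrices carry the Euclidean inner product and norm of their
entries, and $\opnm\cdot$ is the operator norm on $L^2(\mu)$. The letter $C$
without a subscript stands for varying constants which depend only on
$d,\gamma,\sigma$. They affect how large a cutoff radius must be, but none of
the final estimates.

\section{The generator, its bilinear form, and cutoff functions}
\label{sec:generator}

Assumption~\ref{ass:WH} is not needed in this section.

\paragraph{Integration by parts.}
The formal adjoints of the gradients in $L^2(\mu)$ are
$\nabla_v^*F=-\nabla_v\cdot F+v\cdot F/\sigma$ and
$\nabla_x^*F=-\nabla_x\cdot F+\nabla L\cdot F/\sigma$. Expanding, one checks
the familiar formula (see \cite[(2.5)]{Sun})
\[
 \A=-\gamma\sigma\nabla_v^*\nabla_v-\sigma\nabla_v^*\nabla_x
      +\sigma\nabla_x^*\nabla_v .
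\]
Thus, for smooth $f$ and for $g\in\Cc$, we have
\begin{equation}\label{eq:form}
 \ip{\A f}g=-\E(f,g),
\end{equation}
where
\[
 \E(f,g)=\gamma\sigma\ip{\nabla_vf}{\nabla_vg}
   +\sigma\ip{\nabla_xf}{\nabla_vg}-\sigma\ip{\nabla_vf}{\nabla_xg}.
\]
Note that $L$ enters $\E$ only through the measure. For smooth $f,g$ we also
have the product rule
\begin{equation}\label{eq:product}
 \A(fg)=f\A g+g\A f+2\gamma\sigma\,\nabla_vf\cdot\nabla_vg .
\end{equation}

\paragraph{Interior regularity.}
H\"ormander's theorem \cite[Theorem~1.1]{Hormander} says that if smooth real
vector fields $X_0,\dots,X_r$ on an open subset of $\R^N$, together with
their iterated commutators, span $\R^N$ at every point, then every
distribution annihilated by $X_0+\sum_{j\ge1}X_j^2$ is smooth. The operator
$\A-\partial_t$ has this form, with $X_j=\sqrt{\gamma\sigma}\,\partial_{v_j}$
and $X_0=-\partial_t-v\cdot\nabla_x+(\nabla L-\gamma v)\cdot\nabla_v$, and
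$[\partial_{v_j},X_0]=-\partial_{x_j}-\gamma\partial_{v_j}$. Hence
distributional solutions of \eqref{eq:A} are smooth on
$(0,\infty)\times\R^{2d}$.

\paragraph{Cutoff functions.}
Formally, $\int\A F\dd\mu=0$. The next lemma is a localized version of this
identity.

\begin{lemma}[Cutoffs]\label{lem:cutoff}
For each $R\ge1$ there is $\chi\in\Cc$, with $0\le\chi\le1$, with $\chi=1$
on $\{|x|\le R,\ |v|\le R\}$ and with $|\nabla_{x,v}\chi|\le C/R$, such that
for every smooth $F$ and for $k=1,2,3$
\begin{equation}\label{eq:cutoff}
 \Big|\int\chi^{2k}\A F\dd\mu\Big|
 \le\frac CR\int\big(\chi^{2k-1}|\nabla_vF|+\chi^{2k-2}|F|\big)\dd\mu .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(\R^d)$ with values in $[0,1]$, equal to $1$ on the
unit ball and to $0$ outside the ball of radius $2$. Put
\[
 \chi(x,v)=\zeta(x/R)\,\zeta(v/S),\qquad
 S=R\Big(1+\max_{|x|\le2R}|\nabla L(x)|\Big).
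\]
Then $|\nabla_{x,v}\chi|$, $|\nabla_x\cdot\nabla_v\chi|$ and
$|\nabla L|\,|\nabla_v\chi|$ are at most $C/R$. Hence $\phi=\chi^{2k}$
satisfies $|\nabla_{x,v}\phi|\le C\chi^{2k-1}/R$ and
$|\nabla_x^*\nabla_v\phi|\le C\chi^{2k-2}/R$. It remains to note that, by
\eqref{eq:form} and an integration by parts in $x$,
\[
 \ip{\A F}\phi=\sigma\ip{\nabla_vF}{\nabla_x\phi-\gamma\nabla_v\phi}
   -\sigma\ip F{\nabla_x^*\nabla_v\phi}.\qedhere
\]
\end{proof}

\paragraph{The semigroup and its adjoint.}
Let $(\J f)(x,v)=f(x,-v)$. This is a selfadjoint isometry of $L^2(\mu)$,
with $\nabla_x\J=\J\nabla_x$ and $\nabla_v\J=-\J\nabla_v$.

\begin{proposition}[Properties of the semigroup]\label{prop:gen}
The closure of $\A$ on $\Cc$ generates a strongly continuous contraction
semigroup $P_t$ on $L^2(\mu)$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item if $f\in\Dom(\A)$, then $\nabla_vf\in L^2(\mu)$ and
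$\ip{\A f}f=-\gamma\sigma\nm{\nabla_vf}^2$;
\item $P_t^*=\J P_t\J$;
\item \eqref{eq:form} holds for all $f\in\Dom(\A)\cap H^1(\mu)$ and
$g\in H^1(\mu)$.
\end{enumerate}
\end{proposition}

These facts are known. Generation is due to Helffer and Nier
\cite[Proposition~5.5]{HelfferNier}, and \cite[Section~2]{Sun} discusses the
history of (i) and (ii). With Lemma~\ref{lem:cutoff} at hand the proofs take
a few lines, and we include them in Appendix~\ref{apx:gen}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on Assumption~\ref{ass:WH} is in force. We set
\begin{equation}\label{eq:T}
 T=\min\Big\{\frac1\gamma,\ \frac1{2C_L^{1/4}},\
             \frac{\gamma\sigma}{16C_L}\Big\}\le\frac12,
 \qquad
 [f]_s^2=\nm{\nabla_vf}^2+s^2\nm{\nabla_xf}^2 .
\end{equation}

\subsection{The gradient and the loss of norm}\label{sec:energy}

\begin{proposition}[H\'erau's inequality]\label{prop:loss}
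If $h\in L^2(\mu)$ and $0<s\le T$, then $P_sh\in H^1(\mu)$ and
\begin{equation}\label{eq:loss}
 [P_sh]_s^2\le\frac{216}{\gamma\sigma s}\big(\nm h^2-\nm{P_sh}^2\big).
\end{equation}
The same is true with $P_s^*$ in place of $P_s$.
\end{proposition}

\begin{proof}
The last assertion follows from the first by
Proposition~\ref{prop:gen}(ii), because $\J$ preserves $\nm\cdot$ and
$[\,\cdot\,]_s$.

\emph{Step 1: reduction to smooth solutions.}
The functions $h=P_\varepsilon g$, with $\varepsilon>0$ and $g\in\Dom(\A)$,
form a dense subspace of $L^2(\mu)$. It suffices to consider these: applied
to differences, \eqref{eq:loss} shows that $P_sh_n$ converges in $H^1(\mu)$
whenever such functions $h_n$ converge in $L^2(\mu)$. For such an $h$, the
solution $u(t,\cdot)=P_th=P_{t+\varepsilon}g$ is smooth on
$[0,\infty)\times\R^{2d}$ by H\"ormander's theorem. Let $p=\nabla_vu$ and
$q=\nabla_xu$. By Proposition~\ref{prop:gen}(i),
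\begin{equation}\label{eq:diss}
 2\gamma\sigma\int_0^s\nm p^2\dd t=\nm h^2-\nm{P_sh}^2 .
\end{equation}
Differentiating \eqref{eq:A} gives $(\partial_t-\A)p=-q-\gamma p$ and
$(\partial_t-\A)q=(\nabla^2L)p$. Hence, by \eqref{eq:product},
\begin{equation}\label{eq:pointwise}
\begin{aligned}
 (\partial_t-\A)|p|^2&=-2\gamma\sigma|\nabla_vp|^2-2p\cdot q-2\gamma|p|^2,\\
 (\partial_t-\A)(p\cdot q)&=-2\gamma\sigma\nabla_vp\cdot\nabla_vq-|q|^2
        -\gamma\,p\cdot q+p\cdot(\nabla^2L)p,\\
 (\partial_t-\A)|q|^2&=-2\gamma\sigma|\nabla_vq|^2+2q\cdot(\nabla^2L)p .
\end{aligned}
\end{equation}

\emph{Step 2: the localized functional.}
Let $0\le t\le T$. Take $\chi$ from Lemma~\ref{lem:cutoff}, with $R$ so large
that $|\nabla_x\chi|\le1/4$, and put $\tau=t\chi^2$. For vectors or matrices
$X,Y$ define
\begin{equation}\label{eq:Q}
 Q(X,Y)=5\tau|X|^2+4\tau^2X\cdot Y+\tau^3|Y|^2
 \ge\tfrac16\big(\tau|X|^2+\tau^3|Y|^2\big).
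\end{equation}
The inequality holds because $(5-\frac16)(1-\frac16)>4$. Let
$\Phi(t)=\int Q(p,q)\dd\mu$. The integrand is smooth and vanishes outside
the support of $\chi$, so we may differentiate under the integral. By
\eqref{eq:pointwise} and $\partial_t\tau=\chi^2$,
\begin{equation}\label{eq:Phi}
\begin{aligned}
 \Phi'(t)={}&\int\Big((5\chi^2-10\gamma\tau)|p|^2
   +(8\chi^2-10-4\gamma\tau)\,\tau p\cdot q
   +(3\chi^2-4)\,\tau^2|q|^2\Big)\dd\mu\\
 &-2\gamma\sigma\int Q(\nabla_vp,\nabla_vq)\dd\mu
   +\ip{4p+2\tau q}{\tau^2(\nabla^2L)p}+\mathrm{Err},
\end{aligned}
\end{equation}
where
\[
 \mathrm{Err}=\int\big(5\tau\A|p|^2+4\tau^2\A(p\cdot q)
      +\tau^3\A|q|^2\big)\dd\mu .
\]

\emph{Step 3: the four terms.}
We estimate \eqref{eq:Phi} by means of the finite quantities
\[
 \alpha=\nm p,\qquad\beta=\nm{\tau q},\qquad
 \delta^2=\gamma\sigma\big(\nm{\tau^{1/2}\nabla_vp}^2
                          +\nm{\tau^{3/2}\nabla_vq}^2\big).
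\]
Since $0\le\gamma\tau\le\chi^2\le1$, the first term is at most
$5\alpha^2+10\alpha\beta-\beta^2$. By \eqref{eq:Q}, the second is at most
$-\delta^2/3$.

For the third, apply Assumption~\ref{ass:WH} to the components of
$\tau^2p$, which are test functions. Since $|\nabla_x(\tau^2)|\le t^2$ and
$|\nabla_xp|=|\nabla_vq|$, the choice of $T$ gives
\[
 \nm{\tau^2(\nabla^2L)p}
 \le\sqrt{C_L}\big(\nm{\tau^2p}+\nm{\nabla_x(\tau^2p)}\big)
 \le2\sqrt{C_L}\,t^2\alpha+\Big(\frac{C_Lt}{\gamma\sigma}\Big)^{1/2}\delta
 \le\frac\alpha2+\frac\delta4 .
\]
The third term is therefore at most $(4\alpha+2\beta)(\alpha/2+\delta/4)$.

For the fourth, since $t\le1$, the bound \eqref{eq:cutoff} implies
\[
 \Big|\int\tau^k\A F\dd\mu\Big|
 \le\frac CR\int\big(\tau^{k-1/2}|\nabla_vF|+\tau^{k-1}|F|\big)\dd\mu .
\]
Take $(k,F)=(1,|p|^2)$, $(2,p\cdot q)$ and $(3,|q|^2)$. In each case the
integrand on the right is bounded by a sum of products of two of the four
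functions
\[
 |p|,\qquad\tau|q|,\qquad\tau^{1/2}|\nabla_vp|,\qquad\tau^{3/2}|\nabla_vq| .
\]
Thus $|\mathrm{Err}|\le(C/R)(\alpha^2+\beta^2+\delta^2)$, and for large $R$
we may assume that $C/R\le1/12$.

\emph{Step 4: integration in time.}
Adding the four bounds, we find
\[
 \Phi'\le7\alpha^2+11\alpha\beta+\alpha\delta+\tfrac12\beta\delta
   -\beta^2-\tfrac13\delta^2+\tfrac1{12}(\alpha^2+\beta^2+\delta^2).
\]
By Young's inequality,
\[
 11\alpha\beta\le61\alpha^2+\tfrac12\beta^2,\qquad
 \alpha\delta\le3\alpha^2+\tfrac1{12}\delta^2,\qquad
 \tfrac12\beta\delta\le\tfrac38\beta^2+\tfrac16\delta^2 ,
\]
and so $\Phi'\le72\alpha^2$. As $\Phi(0)=0$, it follows from \eqref{eq:Q} and
\eqref{eq:diss} that
\[
 s\nm{\chi\nabla_vP_sh}^2+s^3\nm{\chi^3\nabla_xP_sh}^2
 \le6\,\Phi(s)\le\frac{216}{\gamma\sigma}\big(\nm h^2-\nm{P_sh}^2\big).
\]
Letting $R\to\infty$ and using Fatou's lemma, we obtain \eqref{eq:loss}.
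\end{proof}

\subsection{Averaging over the intermediate time}\label{sec:average}

\begin{proposition}[Bound for the time derivative]\label{prop:AP}
For every $t>0$ we have $P_tL^2(\mu)\subset\Dom(\A)$ and
\begin{equation}\label{eq:AP}
 \opnm{\A P_t}\le\frac{1728}{\gamma\,t\,\min(t,T)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $n\ge2$ be the least integer such that $s=t/n\le T$. Then
$(n-1)s\ge t/2$ and $s\ge\frac12\min(t,T)$. Let $f\in\Dom(\A)$ and
$g\in L^2(\mu)$. We apply Proposition~\ref{prop:loss} to $P_{(k-1)s}f$ and to
$P^*_{(k-1)s}g$ and sum over $k$. The right-hand sides telescope, so that
\begin{equation}\label{eq:square}
 \sum_{k\ge1}[P_{ks}f]_s^2\le\frac{216}{\gamma\sigma s}\nm f^2,\qquad
 \sum_{k\ge1}[P^*_{ks}g]_s^2\le\frac{216}{\gamma\sigma s}\nm g^2 .
\end{equation}
By the Cauchy--Schwarz inequality and $\gamma\le1/s$, all
$w,w'\in H^1(\mu)$ satisfy
\[
 |\E(w,w')|\le\sigma\Big(\gamma+\frac1s\Big)[w]_s[w']_s
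           \le\frac{2\sigma}s[w]_s[w']_s .
\]
For $1\le k\le n-1$, Proposition~\ref{prop:gen}(iii) gives
\[
 \ip{\A P_tf}g=\ip{\A P_{ks}f}{P^*_{(n-k)s}g}
   =-\E\big(P_{ks}f,\,P^*_{(n-k)s}g\big).
\]
Summing over $k$ and using \eqref{eq:square}, we get
\[
 (n-1)\,|\ip{\A P_tf}g|
 \le\frac{2\sigma}s\sum_{k=1}^{n-1}[P_{ks}f]_s\,[P^*_{(n-k)s}g]_s
 \le\frac{432}{\gamma s^2}\,\nm f\nm g .
\]
Since $(n-1)s^2\ge\frac14t\min(t,T)$, this is the required bound for
$\nm{\A P_tf}$ when $f\in\Dom(\A)$. As $\Dom(\A)$ is dense and $\A$ is
closed, $P_tf$ lies in $\Dom(\A)$ and obeys the same bound for every
$f\in L^2(\mu)$.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}

\textbf{Regularity.} The generator commutes with the semigroup on its
domain. By Proposition~\ref{prop:AP} and induction on $m$, the operator
$P_t$ therefore maps $L^2(\mu)$ into $\Dom(\A^m)$, and
\[
 \A^mP_t=(\A P_{t/m})^m,\qquad t>0,\quad m\ge1 .
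\]
For $m\ge0$ and $s=\min(t/2,T)$ we have $\A^mP_t=P_s(\A^mP_{t-s})$, and the
range of this operator lies in $H^1(\mu)$ by Proposition~\ref{prop:loss}.

\textbf{Generator powers.} Let $M=1728/(\gamma T)$. If $t\ge T$ and $m\ge1$,
then $\min(t/m,T)\ge T/m$, so that $\opnm{\A P_{t/m}}\le m^2M/t$ by
\eqref{eq:AP}. With $K_m=(m^2M)^m$ and $K_0=1$, we obtain
\begin{equation}\label{eq:powers}
 \opnm{\A^mP_t}\le K_mt^{-m},\qquad t\ge T,\quad m\ge0 .
\end{equation}
As $T\le1$, this proves \eqref{eq:even} with $C_m=K_m^2$.

\textbf{The gradient.} Let $t\ge2T$ and $g=\A^mP_{t-T}h_0\in\Dom(\A)$. Then
\[
 \nm g^2-\nm{P_Tg}^2=-2\int_0^T\ip{P_r\A g}{P_rg}\dd r
   \le2T\nm{\A g}\nm g .
\]
We use \eqref{eq:loss} with $s=T$, and then \eqref{eq:powers} at the time
$t-T\ge t/2\ge T$:
\[
 \nm{\nabla_{x,v}\A^mP_th_0}^2\le\frac{[P_Tg]_T^2}{T^2}
 \le\frac{432}{\gamma\sigma T^2}\nm{\A g}\nm g
 \le\frac{432\,K_mK_{m+1}}{\gamma\sigma T^2}
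    \Big(\frac2t\Big)^{2m+1}\nm{h_0}^2 .
\]
This gives \eqref{eq:odd}, and Theorem~\ref{thm:main} is proved. \qed

\begin{table}[!htb]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}lll@{}}
\toprule
Constant & Value & Where\\
\midrule
$T$ & $\min\{\gamma^{-1},\ \frac12C_L^{-1/4},\ \gamma\sigma/(16C_L)\}$
    & \eqref{eq:T}\\
$M$ & $1728/(\gamma T)$ & Section~\ref{sec:conclusion}\\
$K_m$ & $(m^2M)^m$, with $K_0=1$ & \eqref{eq:powers}\\
$C_m$ & $K_m^2$ & \eqref{eq:even}\\
$D_m$ & $432\cdot2^{2m+1}K_mK_{m+1}/(\gamma\sigma T^2)$ & \eqref{eq:odd}\\
\bottomrule
\end{tabular}
\caption{The constants given by the proof. None of them involves $d$.}
\label{tab:constants}
\end{table}

\begin{remark}[Comparison of the constants]
Our $C_m$ and $D_m$ never exceed those of \cite[Table~1]{Sun}, so the theorem
is also recovered with the values stated there. To see this, mark the entries
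of that table with a prime. Their definitions give $c'\le b'/6$ and
\[
 \frac{\gamma\sigma}{b'}\ge
 \max\Big\{\gamma^2,\ 2\sqrt{C_L},\
    \Big(\frac{16C_L}{\gamma\sigma}\Big)^2\Big\}\ge\frac1{2T^2},
 \qquad\text{whence}\qquad
 \frac1{c'}\ge\frac3{\gamma\sigma T^2}.
\]
From $C'_{\rm mult}\ge3\gamma^2\sigma^2$ and $c_*'\le\gamma\sigma c'/2$ we get
$K'\ge30/T$, and then $K_1'\ge16\gamma^{-1}(270/T)^3\ge36M$. Hence
$K_m'\ge36^mK_m$. It follows that $C_m'\ge C_m$ and
$D_m'=2^{2m+3}K_m'K_{m+1}'/c'\ge D_m$.
\end{remark}

\section*{Statement on the use of AI}

This paper, including its proofs, was written by the AI system Claude.

\appendix

\section{Proof of Proposition~\ref{prop:gen}}\label{apx:gen}

We have $\E(f,f)=\gamma\sigma\nm{\nabla_vf}^2$, and $\E(f,\J g)$ is symmetric
in $f$ and $g$. Hence, for test functions,
\begin{equation}\label{eq:two}
 \ip{\A f}f=-\gamma\sigma\nm{\nabla_vf}^2,\qquad
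 \ip{\A f}{\J g}=\ip f{\J\A g}.
\end{equation}
In particular $\A$ is dissipative, hence closable, and its formal adjoint is
$\J\A\J$. Applied to differences, the first identity shows that $\nabla_vf_n$
converges in $L^2(\mu)$ whenever $f_n$ and $\A f_n$ do. Both identities
therefore extend to $f,g\in\Dom(\A)$, and (i) follows.

The Lumer--Phillips theorem \cite[Theorem~II.3.15]{EngelNagel} states that
the closure of a densely defined dissipative operator $B$ generates a
strongly continuous contraction semigroup if $I-B$ has dense range. Suppose
that $f\in L^2(\mu)$ and that $\J f$ is orthogonal to $(I-\A)\Cc$. Then
$\A f=f$ in the sense of distributions. Thus $e^tf$ solves \eqref{eq:A}, and
$f$ is smooth. By \eqref{eq:product},
$\A(f^2)=2f^2+2\gamma\sigma|\nabla_vf|^2$, and Lemma~\ref{lem:cutoff} with
$k=1$ yields
\[
 \nm{\chi f}^2+\gamma\sigma\nm{\chi\nabla_vf}^2
 \le\frac CR\big(\nm{\chi\nabla_vf}\nm f+\nm f^2\big).
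\]
By Young's inequality, $\nm{\chi f}^2\le C\nm f^2/R$. Letting $R\to\infty$
gives $f=0$. The range is therefore dense, and $P_t$ exists.

For $f,g\in\Dom(\A)$, the second identity in \eqref{eq:two} shows that
$r\mapsto\ip{P_rf}{\J P_{t-r}g}$ has zero derivative on $[0,t]$. Hence
$\ip{P_tf}{\J g}=\ip f{\J P_tg}$, and (ii) follows by density.

Finally, $\Cc$ is dense in $H^1(\mu)$: multiply by the cutoffs of
Lemma~\ref{lem:cutoff} and mollify. For $g\in\Cc$, the identity
$\ip f{\J\A\J g}=-\E(f,g)$ thus extends from test functions $f$ to all
$f\in H^1(\mu)$. If also $f\in\Dom(\A)$, its left-hand side equals
$\ip{\A f}g$ by \eqref{eq:two}. This proves (iii) for $g\in\Cc$, and by
density for all $g\in H^1(\mu)$. \qed

\begin{thebibliography}{99}

\bibitem{Sun}
L. Sun.
\emph{Optimal long-time derivative estimates for underdamped Langevin
dynamics}. arXiv:2611.25961 (2026).

\bibitem{FSW}
M. Fornasier, L. Sun, and R. Ward.
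\emph{Large-time analysis of the Langevin dynamics for energies fulfilling
Polyak--{\L}ojasiewicz conditions}. arXiv:2510.24925 (2025).

\bibitem{Villani}
C. Villani.
\emph{Hypocoercivity}.
Memoirs of the American Mathematical Society \textbf{202}, no.~950 (2009).
Numbering as in arXiv:math/0609050.

\bibitem{BCT}
C.~J.~K. Batty, R. Chill, and Y. Tomilov.
\emph{Fine scales of decay of operator semigroups}.
Journal of the European Mathematical Society \textbf{18} (2016), 853--929.

\bibitem{Herau}
F. H\'erau.
\emph{Short and long time behavior of the Fokker--Planck equation in a
confining potential and applications}.
Journal of Functional Analysis \textbf{244} (2007), 95--118.

\bibitem{Zhang}
C. Zhang.
\emph{Hypocoercivity and global hypoellipticity for the kinetic
Fokker--Planck equation in $H^k$ spaces}.
Kinetic and Related Models \textbf{17} (2024), 394--435.

\bibitem{FarkasLorenzi}
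B. Farkas and L. Lorenzi.
\emph{On a class of hypoelliptic operators with unbounded coefficients in
$\R^N$}. arXiv:0803.0509 (2008).

\bibitem{HelfferNier}
B. Helffer and F. Nier.
\emph{Hypoelliptic Estimates and Spectral Theory for Fokker--Planck
Operators and Witten Laplacians}.
Lecture Notes in Mathematics, vol.~1862, Springer, 2005.

\bibitem{LeMerdy}
C. Le~Merdy.
\emph{$H^\infty$ functional calculus and square function estimates for Ritt
operators}.
Revista Matem\'atica Iberoamericana \textbf{30} (2014), 1149--1190.

\bibitem{Haak}
B.~H. Haak.
\emph{Remarks on Ritt operators, their $H^\infty$ functional calculus and
associated square function estimates}. arXiv:2303.03022 (2023).

\bibitem{Hormander}
L. H\"ormander.
\emph{Hypoelliptic second order differential equations}.
Acta Mathematica \textbf{119} (1967), 147--171.

\bibitem{EngelNagel}
K.-J. Engel and R. Nagel.
\emph{One-Parameter Semigroups for Linear Evolution Equations}.
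Graduate Texts in Mathematics, vol.~194, Springer, 2000.

\end{thebibliography}
\end{document}
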